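# Systole and volume of cusped hyperbolic manifolds: a sharp square-root inequality and the ball-packing bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendulphe proved that every cusped hyperbolic 3-manifold satisfies $\cosh(\mathrm{sys}/2)\le\frac{1+\sqrt{13}}4\,\mathrm{vol}_\triangle$. We show that $\mathrm{vol}_\triangle$ can be replaced by its square root, with the same constant and the same equality case. In every dimension $n\ge3$ we prove $\mathrm{sys}\le\frac2{n-1}\log\mathrm{vol}+O_n(1)$. The best previous coefficients were $4/3$ for $n=3$ and $2$ for $n\ge4$. More precisely, cusped manifolds satisfy Böröczky's ball-packing inequality for closed manifolds, up to a relative error that is exponentially small in the systole.

## 1. Introduction

A *cusped* manifold is a complete, noncompact hyperbolic manifold $M$ of finite volume, not necessarily orientable. Its systole $\mathrm{sys}(M)$ is the length of a shortest closed geodesic. We write $\mathrm{vol}_\triangle=\mathrm{vol}/v_n$ for the simplicial volume, where $v_n$ is the volume of the regular ideal $n$-simplex; $v_3=1.01494\ldots$

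### Previous results

Let $b(t)$ be the volume of a ball of radius $t$ in $\mathbb H^n$. Let $\Delta$ be the regular simplex of edge length $\ell$, and let $\sigma$ be its solid angle at a vertex, as a fraction of the full angle. Put
$$B_n(\ell)=\frac{\mathrm{vol}(\Delta)}{(n+1)\sigma}.$$
This is $b(\ell/2)$ divided by the simplicial packing density, so $B_n(\ell)\ge b(\ell/2)$. A *closed* manifold contains an embedded ball of radius $\mathrm{sys}/2$, and Böröczky's theorem [Bö] gives
$$\mathrm{vol}\ge B_n(\mathrm{sys}),\qquad\text{hence}\qquad \mathrm{sys}\le\tfrac2{n-1}\log\mathrm{vol}+O_n(1).\tag{1}$$

A cusped manifold need not contain such a ball, and the known bounds are weaker.

* Gendulphe [Ge] proved $\cosh(\mathrm{sys}/2)\le\frac{1+\sqrt{13}}4\mathrm{vol}_\triangle$ for $n=3$, with equality only for the Gieseking manifold. For $n\ge4$ he proved $\cosh(\mathrm{sys}/2)\le c_n\mathrm{vol}_\triangle$, which gives $\mathrm{sys}\le2\log\mathrm{vol}+O_n(1)$.
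* Sabourau [Sa] proved $\cosh(\mathrm{sys}/2)\le\frac{1+\sqrt{13}}8\mathrm{vol}_\triangle$ for orientable 3-manifolds, with equality only for the figure-eight knot complement. Both authors also give linear bounds with smaller constants away from the extremal manifolds.
* Lakeland and Leininger [LL], building on Adams and Reid [AR], proved $\mathrm{sys}\le\frac43\log\mathrm{vol}+O(1)$ for $n=3$. They gave examples with growth $\frac23\log\mathrm{vol}$, and asked whether growth $\varepsilon\log\mathrm{vol}$ occurs for some $\varepsilon\in(\frac23,\frac43]$.

The coefficients $2$ and $4/3$ are the ones recorded in the recent survey [Mu, §2.2].

### New results

**Theorem A.** *Every cusped hyperbolic 3-manifold $M$ satisfies*
$$\cosh\frac{\mathrm{sys}(M)}2\le\frac{1+\sqrt{13}}4\sqrt{\mathrm{vol}_\triangle(M)},$$
*with equality if and only if $M$ is the Gieseking manifold. If $M$ is orientable, then*
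$$\cosh\frac{\mathrm{sys}(M)}2\le\frac{1+\sqrt{13}}4\sqrt{\frac{\mathrm{vol}_\triangle(M)}2},$$
*with equality if and only if $M$ is the figure-eight knot complement. Every other orientable $M$ satisfies*
$$\cosh^2\frac{\mathrm{sys}(M)}2\le\frac{3\sqrt3}8\,\mathrm{vol}_\triangle(M).\tag{2}$$

One always has $\mathrm{vol}_\triangle\ge1$, and $\mathrm{vol}_\triangle\ge2$ in the orientable case. So Theorem A contains the two sharp inequalities quoted above. It also lowers the coefficient $4/3$ to $1$, which answers the question of [LL] negatively for all $\varepsilon>1$.

**Theorem B.** *Let $M$ be a cusped hyperbolic $n$-manifold, $n\ge3$, and let $\omega_{n-1}$ be the volume of the unit ball of $\mathbb R^{n-1}$. Then*
$$\sinh\frac{\mathrm{sys}(M)}2\le1+\left(\frac{(n-1)\,\mathrm{vol}(M)}{\omega_{n-1}}\right)^{1/(n-1)}.$$

Thus the coefficient $2/(n-1)$ in (1) holds for all finite-volume manifolds, whatever the cusp cross-sections. For large systole we also recover the constant in (1).

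**Theorem C.** *Let $M$ be a cusped hyperbolic $n$-manifold, $n\ge3$, with systole $\ell\ge1$. Then*
$$\mathrm{vol}(M)\ge\Bigl(1-2\ell\,\bigl(25e^{-\ell/4}\bigr)^{n-1}\Bigr)B_n(\ell).$$

For $n=3$ one has $B_3(\ell)\sim\frac{\pi v_3}{\sqrt3}e^\ell$. Hence $\mathrm{sys}\le\log\mathrm{vol}-0.61$ once the volume is large enough.

Some error term is necessary in Theorem C. The principal congruence subgroup of level 2 in $\mathrm{PSL}_2(\mathbb Z[i])$ has covolume $14.65\ldots$, and its traces lie in $2+4\mathbb Z[i]$. It is therefore torsion-free with $\cosh(\ell/2)\ge1+\sqrt2$, so $b(\ell/2)>23$.

Section 5 applies Theorem A to link complements. We do not claim that the coefficient $2/(n-1)$ is optimal. In Theorem A it is the constants that are sharp.

The proofs of Theorems B and C are self-contained. The proof of Theorem A uses the results listed in §4.1.

### Notation

Throughout, $M=\Gamma\backslash\mathbb H^n$ and
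$$m=n-1,\qquad V=\mathrm{vol}(M),\qquad \ell=\mathrm{sys}(M),\qquad C=2\cosh\tfrac\ell2,\qquad T=2\sinh\tfrac\ell2.$$
Thus $C^2=T^2+4$. Every nontrivial element of $\Gamma$ is parabolic or loxodromic, and a loxodromic element moves every point by at least $\ell$.

## 2. Isometric spheres and the proof of Theorem B

We use the upper half-space model, with points $P=(x,y)\in\mathbb R^m\times(0,\infty)$. The distance is given by
$$4\sinh^2\frac{d(P,P')}2=\frac{|x-x'|^2+(y-y')^2}{yy'}.\tag{3}$$

Suppose that $\infty$ is a parabolic fixed point. Its stabilizer $\Gamma_\infty$ preserves heights, and acts freely, properly and cocompactly on $\mathbb R^m$ by Euclidean isometries. Put
$$w(x)=\min_{\beta\in\Gamma_\infty\setminus\{1\}}|\beta x-x|.$$

Every $g\in\Gamma\setminus\Gamma_\infty$ has the form
$$g(P)=q+r^2\,\Theta\,\frac{P-p}{|P-p|^2}.$$
Here $p=g^{-1}(\infty)$, $q=g(\infty)$, the map $\Theta$ is orthogonal and fixes the vertical direction, and $r$ is the radius of the isometric sphere. We call $(p,q,r)$ the *data* of $g$ and $r$ its *radius*. The inverse $g^{-1}$ has data $(q,p,r)$. If $P$ and $gP$ have heights $y$ and $y'$, then
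$$y'=\frac{r^2y}{|P-p|^2},\qquad\text{so}\qquad yy'\le r^2.\tag{4}$$

We call the cusp *normalized* if its maximal embedded neighbourhood lifts to $\{y>1\}$. In that case all radii are at most 1, and some radius equals 1.

**Lemma 1.** *Let $\gamma\in\Gamma\setminus\Gamma_\infty$ be parabolic, with data $(p,q,r)$. Then $w(q)\ge(T-2)r$.*

*Proof.* First consider any $g\in\Gamma\setminus\Gamma_\infty$, with data $(p,q,r)$. Let $\xi\in\mathbb R^m$ be a fixed point of $g$, with dilation factor $e^{-s}$. Then $|\xi-p|=re^{s/2}$ and $|\xi-q|=re^{-s/2}$. If $g$ is parabolic, then $s=0$, so $|p-q|\le2r$. If $g$ is loxodromic, then $|s|\ge\ell$, so $|p-q|\ge Tr$.

Now let $\beta\in\Gamma_\infty\setminus\{1\}$. The element $\beta^k\gamma$ has data $(p,\beta^kq,r)$, and $\beta^kq\to\infty$. Let $k\ge1$ be least with $|\beta^kq-p|>2r$. Then $\beta^k\gamma$ is loxodromic, so
$$Tr\le|\beta^kq-p|\le|\beta^{k-1}q-p|+|\beta q-q|\le2r+|\beta q-q|.\qquad\square$$

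*Proof of Theorem B.* We may assume $T>2$. Normalize a cusp at $\infty$, and let $W=w(x_0)$ be the maximum of $w$. An element of radius 1 maps $\{y>1\}$ to a horoball of diameter 1, whose $\Gamma_\infty$-translates are disjoint. Hence $W\ge1$. Put
$$y_0=\frac W{T-2},\qquad\Omega=\{(x,y):|x-x_0|<W/2,\ y>y_0\}.$$

We claim that $\Omega$ injects into $M$. Suppose that $g\ne1$ maps $(x,y)\in\Omega$ to $(x',y')\in\Omega$, and assume without loss of generality that $y\ge y'$. Then $g\notin\Gamma_\infty$, since otherwise $|gx_0-x_0|<W$. By (4), $y_0^2<yy'\le r^2\le1$. Parabolic elements outside $\Gamma_\infty$ have radius at most $y_0$ by Lemma 1, so $g$ is loxodromic.

The ratio $s=y/y'$ satisfies $1\le s\le y_0^{-2}\le(T-2)^2$. By (3),
$$|x-x'|^2\ge T^2yy'-(y-y')^2=y'^2\bigl(T^2+(s-1)(T^2+1-s)\bigr)\ge T^2y_0^2>W^2.$$
This is impossible, which proves the claim. Therefore
$$V\ge\mathrm{vol}(\Omega)=\frac{\omega_m(W/2)^m}{m\,y_0^m}=\frac{\omega_m}m\Bigl(\sinh\frac\ell2-1\Bigr)^m.\qquad\square$$

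## 3. Proof of Theorem C

An orbit of $\Gamma$ need not be $\ell$-separated. We will show that it becomes so once we discard the orbit points hidden from the base point by the thin part, and that few directions are affected.

Let $\mathrm{inj}(P)=\frac12\min_{g\ne1}d(P,gP)$. This function is 1-Lipschitz and $\Gamma$-invariant. Let $M_{<\rho}$ be the part of $M$ where $\mathrm{inj}<\rho$.

### 3.1. The thin part

**Lemma 2.** *If $T>5$, then for every $\rho>0$,*
$$\mathrm{vol}(M_{<\rho})\le\left(\frac{2\sinh\rho}{\sqrt{T-5}}\right)^mV.$$

*Proof.* Put $D=\log(T-3)$, so that $D<\ell$. Nontrivial elements that move a point $P$ by less than $D$ are parabolic. We claim that they all have the same fixed point.

If not, take two of them, $\beta$ and $\gamma$, and choose coordinates with $\beta\in\Gamma_\infty$ and $\gamma\notin\Gamma_\infty$. Let $\gamma$ have data $(p,q,r)$, and write $P=(x,y)$. The height of $\gamma^{-1}P$ exceeds $e^{-D}y$, so (4) gives $|P-q|<re^{D/2}$. By (3), $|\beta x-x|<2y\sinh(D/2)$. The Cauchy–Schwarz inequality now gives
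$$|\beta q-q|\le2y\sinh\tfrac D2+2|x-q|\le2\cosh\tfrac D2\,|P-q|<(e^D+1)r=(T-2)r.$$
This contradicts Lemma 1 and proves the claim.

Consequently, for $\rho\le D/2$, the set $M_{<\rho}$ is a disjoint union of one piece for each cusp. With that cusp placed at $\infty$, the piece is $\Gamma_\infty\backslash\{y>w(x)/(2\sinh\rho)\}$. Its volume is
$$(2\sinh\rho)^m\int_{\Gamma_\infty\backslash\mathbb R^m}\frac{dx}{m\,w(x)^m}.$$
So $\mathrm{vol}(M_{<\rho})$ is proportional to $\sinh^m\rho$ for $\rho\le D/2$. This gives
$$\mathrm{vol}(M_{<\rho})\le\bigl(\sinh\rho/\sinh(D/2)\bigr)^mV,$$
which also holds trivially for $\rho>D/2$. Finally, $4\sinh^2(D/2)>e^D-2=T-5$. $\square$

Call a geodesic segment *thick* if $\mathrm{inj}>\operatorname{arsinh}2$ at each of its points.

**Lemma 3.** *If $\gamma\in\Gamma$ is parabolic and $d(o,\gamma P)\le d(o,P)$, then $[o,P]$ is not thick.*

*Proof.* Put the fixed point of $\gamma$ at $\infty$. Let $a,x\in\mathbb R^m$ be the projections of $o$ and $P$, and let $L=|x-a|$. Since $\gamma$ preserves heights, (3) gives $|\gamma x-a|\le L$. In particular $L>0$, because $\gamma x\ne x$. The midpoint $x_1$ of $a$ and $x$ satisfies
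$$|\gamma x_1-x_1|\le|\gamma x_1-\gamma x|+|\gamma x-a|+|a-x_1|\le2L.$$
The segment $[o,P]$ lies on a semicircle whose diameter contains $a$ and $x$. Its point $Q$ above $x_1$ therefore has height at least $L/2$. By (3), $\sinh(d(Q,\gamma Q)/2)\le2$. $\square$

### 3.2. The simplex bound with a bounded integrand

We need a form of Böröczky's inequality from which a small set of directions can be removed. For $1\le k\le n$, let $h_k$ be the circumradius of the regular $k$-simplex of edge length $\ell$:
$$\sinh h_k=\sqrt{\tfrac{2k}{k+1}}\,\sinh\tfrac\ell2.$$
Put $\rho_k=\tanh h_k$, and define
$$\Phi(\rho)=\frac{b(\operatorname{artanh}\rho)}{\rho^n}\ \ (0<\rho\le\rho_n),\qquad\Phi(\rho)=\Phi(\rho_n)\ \ (\rho\ge\rho_n),$$
$$F(t)=\Phi(\tanh t)\tanh^nt.$$

The volume density of the Klein model increases with the radius, so $b(\operatorname{artanh}\rho)/\rho^n$ is increasing. Hence $\Phi$ is nondecreasing and $F\le b$.

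The function $b(t)/\sinh^nt$ is decreasing, since $b(t)$ is a constant multiple of $\int_0^{\sinh t}s^{n-1}(1+s^2)^{-1/2}ds$. Hence
$$F\le\frac{b(h_n)}{\tanh^nh_n}\le b(\ell/2)\,\frac{\cosh^nh_n}{\sinh^n(\ell/2)}\le\Bigl(2+\frac4{T^2}\Bigr)^{n/2}B_n(\ell).\tag{5}$$

A set is *$\ell$-separated* if any two of its points are at distance at least $\ell$. Let $d\theta$ be the uniform probability measure on the unit tangent sphere at a point.

**Lemma 4.** *Let $\mathcal P\subset\mathbb H^n$ be a maximal $\ell$-separated set and let $o\in\mathcal P$. Let $t(\theta)$ be the distance from $o$ to the boundary of its Voronoi cell in the direction $\theta$. Then $t(\theta)\le\ell$ and*
$$\int F(t(\theta))\,d\theta\ge B_n(\ell).$$

*Proof.* Maximality gives $t\le\ell$. For the integral we use Rogers's dissection [Ro].

Suppose that a point is at the same distance $t$ from $k+1$ points of $\mathcal P$. Two of the $k+1$ directions towards them make an angle $\varphi$ with $\cos\varphi\ge-1/k$. Then $\sinh(\ell/2)\le\sinh t\,\sin(\varphi/2)$ gives $t\ge h_k$. So, in the Klein model centred at $o$, the cell is a Euclidean convex polytope whose faces of codimension $k$ are at Euclidean distance at least $\rho_k$ from the origin.

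For each complete flag of faces, let $c_k$ be the point nearest the origin in the face of codimension $k$. The nondegenerate simplices $[0,c_1,\dots,c_n]$ tile the cell. By convexity,
$$\langle c_i,c_j\rangle\ge|c_i|^2\ge\rho_i^2\qquad(i\le j).$$

Place $\Delta$ with a vertex at $o$. Let $[0,e_1,\dots,e_n]$ be a simplex of its barycentric subdivision, with $e_k$ the centre of a $k$-face. Then $\langle e_i,e_j\rangle=\rho_i^2$ for $i\le j$. So the linear map $S$ with $Se_i=c_i$ satisfies $|Su|\ge|u|$ on $E=[e_1,\dots,e_n]$.

On $S(E)$, the solid angle element is a constant multiple of $|Su|^{-n}du$. The mean of $F(t(\theta))$ over the directions of $[0,c_1,\dots,c_n]$ is therefore
$$\frac{\int_E\Phi(|Su|)\,du}{\int_E|Su|^{-n}\,du}\ \ge\ \frac{\int_E\Phi(|u|)\,du}{\int_E|u|^{-n}\,du}.$$
Since $|u|\le\rho_n$ on $E$, the right side is the hyperbolic volume of $[0,e_1,\dots,e_n]$ divided by its solid angle at $o$. This equals
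$$\frac{\mathrm{vol}(\Delta)/(n+1)!}{\sigma/n!}=B_n(\ell).\qquad\square$$

### 3.3. Conclusion

We may assume $e^{\ell/4}>25$, since otherwise the asserted lower bound is negative. Then $\ell>12$, $\;T-5>0.99\,e^{\ell/2}$ and $2+4/T^2<2.01$.

**Choice of base point.** Call a unit tangent vector $\theta$ *good* if $\mathrm{inj}(\exp(j\theta))\ge2.83$ for $j=0,1,\dots,\lceil\ell\rceil$. Along the segment of length $\ell$ in a good direction,
$$\mathrm{inj}\ge2.33>\operatorname{arsinh}2+\operatorname{arsinh}1.\tag{6}$$
The geodesic flow of $M$ preserves Liouville measure, and $2\sinh2.83<17$. By Lemma 2, the proportion of unit vectors of $M$ that are not good is at most
$$\epsilon=(\ell+2)\bigl(17/\sqrt{T-5}\bigr)^m.$$
So there is a point $o\in\mathbb H^n$ at which the directions that are not good have measure at most $\epsilon$.

**A packing.** Let $\mathcal P_0$ consist of $o$ and all $P\in\Gamma o$ such that $[o,P]$ is thick. We claim that $\mathcal P_0$ is $\ell$-separated. Suppose that $P\ne P'$ lie in $\mathcal P_0$, with $d(P,P')<\ell$ and $d(o,P')\le d(o,P)$. Then $P\ne o$, and $P'=\gamma P$ for a parabolic $\gamma\in\Gamma$. This contradicts Lemma 3.

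Extend $\mathcal P_0$ to a maximal $\ell$-separated set $\mathcal P\subset\mathbb H^n$. With $t(\theta)$ as in Lemma 4, put
$$\Omega=\{\exp_o(s\theta):\theta\text{ good},\ 0<s<t(\theta)\}.$$

**The set $\Omega$ injects into $M$.** Suppose that $P,gP\in\Omega$ with $g\ne1$. In the triangle with vertices $o$, $gP$, $go$, inequality (6) holds on the sides $[o,gP]$ and $g[o,P]$. Each side of a hyperbolic triangle lies within distance $\operatorname{arsinh}1$ of the union of the other two. So $[o,go]$ is thick, and so is its translate $[g^{-1}o,o]$. Thus $g^{\pm1}o\in\mathcal P$. Since $P$ and $gP$ are interior to the Voronoi cell of $o$,
$$d(o,gP)<d(go,gP)=d(o,P)<d(g^{-1}o,P)=d(o,gP),$$
which is absurd.

**The volume of $\Omega$.** By Lemma 4 and (5),
$$V\ge\int_{\rm good}b(t(\theta))\,d\theta\ge\int_{\rm good}F(t(\theta))\,d\theta\ge\bigl(1-2.01^{n/2}\epsilon\bigr)B_n(\ell).$$
Finally,
$$2.01^{n/2}\epsilon\le\sqrt{2.01}\,(\ell+2)\Bigl(17\sqrt{2.01/0.99}\;e^{-\ell/4}\Bigr)^m\le2\ell\,\bigl(25e^{-\ell/4}\bigr)^m.$$
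This proves Theorem C. $\square$

## 4. Proof of Theorem A

### 4.1. Known results and a reduction

We use the following facts about cusped 3-manifolds.

**(F1)** The boundary tori of disjoint embedded cusp neighbourhoods have total area at most $\sqrt3\,\mathrm{vol}_\triangle(M)$. This is the cusp density bound [Bö, Me, Ad2].

**(F2)** An orientable $M$ with at least two cusps has volume greater than $3.66$. This follows from [Ag], together with the fact that hyperbolic Dehn filling decreases volume.

**(F3)** An orientable $M$ with one cusp has volume greater than $2.568$, unless it is the figure-eight knot complement m004 or its sister m003. Indeed, by [GMM] and [Mi, Theorem 1.2], the others of volume at most $2.848$ are m006, m007, m009, m010, m011, m015, m016 and m017. The least of their volumes is $2.5689\ldots$

**(F4)** The manifolds m004 and m003 have $\mathrm{vol}_\triangle=2$. Their values of $\cosh(\mathrm{sys}/2)$ are $\frac{1+\sqrt{13}}4$ and $\frac{\sqrt3+\sqrt7}4$ respectively; see [Sa, Theorem 1.1]. The Gieseking manifold is the only cusped manifold with $\mathrm{vol}_\triangle=1$ [Ad1], and it has $\cosh(\mathrm{sys}/2)=\frac{1+\sqrt{13}}4$ [Ge].

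It suffices to prove (2). Since $\frac{3\sqrt3}8<\frac12\bigl(\frac{1+\sqrt{13}}4\bigr)^2$, inequality (2) and (F4) give all the assertions for orientable manifolds. If $M$ is nonorientable, its orientation cover $M^+$ has twice the volume, and $\mathrm{sys}(M)\le\mathrm{sys}(M^+)$. This gives the first inequality for $M$. Equality forces $M^+$ to be m004, so $\mathrm{vol}_\triangle(M)=1$ and $M$ is the Gieseking manifold. That manifold does attain equality, by (F4).

From now on $M$ is orientable, so $\Gamma\subset\mathrm{PSL}_2(\mathbb C)$.

### 4.2. Traces

We use the description of traces by confocal ellipses, as in [Ge], and products of two parabolics, as in [AR]. Define a Euclidean norm on $\mathbb C$ by
$$\|t\|^2=\frac{(\operatorname{Re}t)^2}{C^2}+\frac{(\operatorname{Im}t)^2}{T^2}.$$
The trace of a loxodromic element of translation length $s$ lies on the ellipse with semi-axes $2\cosh(s/2)$ and $2\sinh(s/2)$, whose foci are $\pm2$. Hence every trace $t\ne\pm2$ of $\Gamma$ satisfies $\|t\|\ge1$. In focal form, this reads
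$$C|z|+2\operatorname{Re}z\ge T^2\qquad\text{whenever $2+z$ is a trace and }z\ne0,-4.\tag{7}$$

Let $\alpha,\beta\in\Gamma$ be parabolics with distinct fixed points, lifted to matrices of trace 2. Their *parameter* is $z=\operatorname{tr}(\alpha\beta)-2$. The pair is conjugate to
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
So $z\ne0$, $\;\operatorname{tr}(\alpha\beta^{-1})=2-z$ and $\operatorname{tr}[\alpha,\beta]=2+z^2$.

Take horoballs centred at the two fixed points, at signed distance $\delta$ from each other. Let $w_\alpha,w_\beta$ be the translation lengths of $\alpha,\beta$ along the respective horospheres. Then
$$|z|=w_\alpha w_\beta\,e^\delta.\tag{8}$$
Indeed, in the normal form above, horoballs of height $h$ and diameter $k$ give $w_\alpha=1/h$, $w_\beta=|z|k$ and $e^\delta=h/k$.

**Lemma 5.** *Every parameter $z$ has the following properties.*

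1. *Either $C|z|\ge T^2+2|\operatorname{Re}z|$, or $z=\pm4$. If $z=\pm4$, then $C\le6$.*
2. *If $C\ge2.56$, then $|z|\ge\sqrt2$.*
3. *If $C^2\ge12$, then $|z|\ge2C/3$.*

*Proof.* (1) Apply (7) to $\pm z$. If $z=\pm4$, then 6 is a trace, so $C\le6$.

(2) Suppose $|z|<\sqrt2$. Part (1) gives $2|\operatorname{Re}z|<\sqrt2\,C-C^2+4<1.07$. Applying (7) to the commutator gives
$$(C-2)|z|^2+4(\operatorname{Re}z)^2\ge C^2-4.$$
Hence $4(\operatorname{Re}z)^2>C(C-2)>1.43>1.07^2$, a contradiction.

(3) By part (1), either $|z|\ge T^2/C\ge2C/3$, or $|z|=4\ge2C/3$. $\square$

The next lemma is the estimate for the diameter of a flat torus used in [LL] and [Sa], applied to two different norms.

**Lemma 6.** *Let a lattice in $\mathbb C$ have covolume $A$ and a primitive vector $u$. If one of its cosets avoids $\{\|t\|<1\}$, then*
$$A^2\ge C^2T^2\|u\|^2\bigl(4-\|u\|^2\bigr)\qquad\text{and}\qquad A^2\ge|u|^2\bigl(4T^2-|u|^2\bigr).$$

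*Proof.* The coset lies on lines parallel to $u$ and spaced $A/|u|$ apart. So it contains a point $t$ with $|t|^2\le|u|^2/4+A^2/(4|u|^2)$. Since $|t|\ge T$, the second inequality follows. The same argument in the norm $\|\cdot\|$, for which the covolume is $A/(CT)$, gives the first. $\square$

### 4.3. Proof of inequality (2)

The manifold m003 satisfies (2), by (F4). Suppose that some other orientable $M\ne\text{m004}$ does not. This means that
$$\sqrt3\,\mathrm{vol}_\triangle(M)<\tfrac23C^2,\qquad\text{and so}\qquad V<0.3907\,C^2.\tag{9}$$
By (F2) and (F3), we have $C>2.56$. If $M$ has at least two cusps, then $C>3$.

Take any cusp and normalize it at $\infty$. Then $\Gamma_\infty$ is a lattice $\Lambda\subset\mathbb C$ of translations. Let $A$ be its covolume and $w$ the length of a shortest nonzero vector. After a rotation, the translation $\beta:x\mapsto x+w$ belongs to $\Gamma_\infty$. By (F1) and Hermite's inequality $A\ge\frac{\sqrt3}2w^2$,
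$$A<\tfrac23C^2,\qquad w^2<0.77\,C^2.\tag{10}$$

An element with lower left entry $c\ne0$ has radius $1/|c|$. Choose $g\in\Gamma$ with $|c|=1$. Up to sign, the traces of the elements of $\Gamma_\infty g$ form the coset $\operatorname{tr}g+c\Lambda$.

#### Step 1. The coset $\Gamma_\infty g$ contains a parabolic element.

Suppose not. Then Lemma 6 applies to $c\Lambda$ and $u=cw$. Direct computation shows that the pair $\beta$, $g\beta g^{-1}$ has parameter $z=-u^2$. We treat three cases.

**Case (a): $C^2\le12$.** If $z\ne\pm4$, parts (1) and (2) of Lemma 5 give
$$
\begin{aligned}
C^2T^2\|u\|^2&=(C^2-2)|z|+2\operatorname{Re}z\\
&\ge(C^2-C-2)|z|+T^2\\
&\ge T^2\Bigl(1+\sqrt2\,\frac{C+1}{C+2}\Bigr)>2.1\,T^2.
\end{aligned}
$$
If $z=\pm4$, then $\|u\|^2\ge4/C^2$. In both cases $\|u\|^2>2.1/C^2$. Also $\|u\|^2\le w^2/T^2<2$, by (10) and $C>2.56$.

Put $X=C^2\in[6.5,12]$. Since $s(4-s)$ increases on $[0,2]$, Lemma 6 gives
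$$A^2-\tfrac49C^4\ \ge\ 2.1\,(X-4)\Bigl(4-\frac{2.1}X\Bigr)-\tfrac49X^2.$$
The right side is concave on $[6.5,12]$, and its values at the endpoints are $0.52\ldots$ and $0.26$. So it is positive, contradicting (10).

In the other two cases $C^2\ge12$, so $T^2\ge\frac23C^2$. Put $\zeta=2C/3$.

**Case (b): $C^2\ge12$ and $w\ge\zeta$.** Here $\frac49\le w^2/C^2<0.77$. Lemma 6 gives
$$A^2\ge w^2\bigl(\tfrac83C^2-w^2\bigr)\ge\tfrac{80}{81}C^4,$$
contradicting (10).

**Case (c): $C^2\ge12$ and $w<\zeta$.** In this case we embed a region that extends below the maximal cusp.

Lemma 5(3) gives $w^2=|z|\ge\zeta$. So $R=\zeta/w$ satisfies $1<R^2\le\zeta$. Put $a=\sqrt{T^2-\zeta^2/4}$, and dilate the upper half-space by the factor $R$. In the new coordinates:

* The element $\beta$ is the translation by $\zeta$.
* The translation lattice lies on lines parallel to the real axis. By Lemma 6 their spacing is $RA/w\ge R\sqrt{4T^2-w^2}\ge2aR$.
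* Every element of $\Gamma\setminus\Gamma_\infty$ has radius $r\le R$.
* Every parabolic element of $\Gamma\setminus\Gamma_\infty$ has radius $r\le1$. Indeed, its parameter with $\beta$ has modulus $\zeta/r$, and this is at least $\zeta$ by Lemma 5(3).

Define
$$h(y)=\begin{cases}a\bigl(\sqrt y-\frac12\bigr),&1<y\le R^2,\\ aR,&y>R^2,\end{cases}$$
$$\Omega=\bigl\{(x,y):y>1,\ |\operatorname{Re}x|<\zeta/2,\ |\operatorname{Im}x|<h(y)\bigr\}.$$

We claim that $\Omega$ injects into $M$. Since $h\le aR$, no two points of $\Omega$ are $\Gamma_\infty$-equivalent. Suppose that $f\in\Gamma\setminus\Gamma_\infty$ maps $(x,y)\in\Omega$ to $(x',y')\in\Omega$. Replace $f$ by some $\beta^kf$ so that $|\operatorname{Re}(x-x')|\le\zeta/2$. This changes neither $y'$ nor $\operatorname{Im}x'$.

By (4), the radius $r$ of $f$ satisfies $1<yy'\le r^2\le R^2$. Hence $f$ is loxodromic, and $y,y'<R^2$. Since $y,y'>1$,
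$$|y-y'|\le yy'-1\le\zeta-1\le\zeta^2/4,$$
so $(y-y')^2\le\frac{\zeta^2}4(yy'-1)$. Now (3) gives
$$\bigl(\operatorname{Im}(x-x')\bigr)^2\ge T^2yy'-(y-y')^2-\tfrac{\zeta^2}4\ge a^2yy'.$$
On the other hand,
$$|\operatorname{Im}(x-x')|<h(y)+h(y')=a\bigl(\sqrt y+\sqrt{y'}-1\bigr)\le a\sqrt{yy'}.$$
This contradiction proves the claim.

It follows that
$$V\ge\zeta\int_1^\infty\frac{2h(y)}{y^3}\,dy=\zeta a\Bigl(\frac56-\frac1{3R^3}+\frac1{2R^4}\Bigr)\ge\frac{79}{96}\,\zeta a,$$
the minimum being attained at $R=2$. Since $a^2\ge\frac59C^2$, we obtain $V>0.408\,C^2$. This contradicts (9) and completes Step 1.

#### Step 2. We have $5<C\le6$, $\;w=4$ and $A\ge4Z$, where $Z=T^2/C=C-4/C$.

By Step 1 we may take $g$ to be parabolic, with trace 2 and $|c|=1$. For $\lambda\in\Lambda\setminus\{0\}$, the translation by $\lambda$ and the element $g$ form a pair with parameter $c\lambda$. In particular $w\ge\sqrt2$, by Lemma 5(2).

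Applying (8) to lifts of the maximal cusp neighbourhood shows that
$$|z|\ge w^2\quad\text{for every pair whose two fixed points lie in the orbit }\Gamma\cdot\infty.\tag{11}$$
The pair $\beta,g$ has $|z|=w<w^2$. So $M$ has at least two cusps, and $C>3$.

Suppose that $4\notin c\Lambda$. Let $z=\xi+i\eta$ be a nonzero element of $c\Lambda$ with $|\xi|\le C+2$. Squaring the inequality in Lemma 5(1), and using $|\xi|\ge\xi^2/(C+2)$, we get
$$C^2\eta^2\ge T^2\bigl(T^2+4|\xi|-\xi^2\bigr)\ge T^4\Bigl(1-\frac{\xi^2}{(C+2)^2}\Bigr).$$
So $c\Lambda$ has no nonzero point in the open ellipse centred at $0$ with semi-axes $C+2$ and $Z$. Put $s=2/C\in(0,\frac23)$. Hermite's inequality for this ellipse gives
$$A\ge\tfrac{\sqrt3}2(C+2)Z=\tfrac{\sqrt3}2(1+s)(1-s^2)\,C^2\ge\tfrac{\sqrt3}2\cdot\tfrac{25}{27}\,C^2,$$
where the last step uses the concavity of $(1+s)(1-s^2)$. This contradicts (10).

Hence $4\in c\Lambda$, and $C\le6$ by Lemma 5(1). A real $z\in c\Lambda$ with $0<z<4$ would give an elliptic trace $2-z$. So $c\Lambda\cap\mathbb R=4\mathbb Z$. The coset $2+c\Lambda$ therefore contains a point $t$ with $\operatorname{Im}t=A/4$ and $|\operatorname{Re}t|\le2$. From $\|t\|\ge1$ we get
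$$A\ge4T\sqrt{1-4/C^2}=4Z.$$

The function $4Z-\frac23C^2$ is concave in $C$, and it is positive at $C=3$ and at $C=5$. So (10) forces $C>5$. Then $Z>4$, and Lemma 5(1) shows that
$$|z|\ge4\quad\text{for every parameter }z.\tag{12}$$
Since $4\in c\Lambda$, it follows that $w=4$.

#### Step 3. The final contradiction.

The cusp in Steps 1 and 2 was arbitrary. So every maximal cusp torus of $M$ has shortest translation length 4 and area at least $4Z$.

By Step 2, some pair has parameter 4. After conjugation, $\Gamma$ therefore contains the first two matrices below. It also contains the third, which is their product up to sign:
$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad\begin{pmatrix}3&-2\\2&-1\end{pmatrix}.$$
These are parabolics fixing $\infty$, $0$ and $1$. Any two of them have a parameter of modulus $4<16$. By (11), their fixed points belong to three different cusps.

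Keep the first of these three cusp neighbourhoods maximal. Shrink the other two until their shortest translation length is 1, which divides their areas by 16. Apply (8) and (12) to the shortest translations of two horoballs that cover different ones of these neighbourhoods. We get $4\le|z|\le4e^\delta$, so $\delta\ge0$. The three open neighbourhoods are therefore disjoint, and (F1) gives
$$\sqrt3\,\mathrm{vol}_\triangle(M)\ge4Z\Bigl(1+\frac2{16}\Bigr)=\frac92\Bigl(C-\frac4C\Bigr)\ge\frac23C^2.$$
The last inequality holds at $C=5$ and at $C=6$, hence on $[5,6]$ by concavity. This contradicts (9). Inequality (2) and Theorem A follow. $\square$

## 5. Link complements

The main theorem of [LL] bounds the systole of a hyperbolic link complement in a closed manifold $N$ by $\frac43\log\mathrm{vol}(N)+O(1)$. Following their method, Theorem A lowers this coefficient to 1 as well.

**Corollary D.** *Let $N$ be a closed orientable hyperbolic 3-manifold, and let $L\subset N$ be a nonempty link with hyperbolic complement. Then*
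$$\mathrm{sys}(N\setminus L)\le2\log\Bigl(40+1.6\sqrt{\mathrm{vol}(N)}\Bigr).$$

*Proof.* Let $M=N\setminus L$. Since $e^{\ell/2}<C$, we may assume $C>40$. By Lemma 5(1), every parameter satisfies $|z|\ge Z=C-4/C>4\pi^2$. By (8), the open cusp neighbourhoods with shortest translation length $\sqrt Z$ are embedded and pairwise disjoint.

By [FKP, Theorem 1.1], Dehn filling along slopes of length at least $\lambda>2\pi$ on disjoint cusp neighbourhoods yields volume at least $(1-4\pi^2/\lambda^2)^{3/2}V$. Inequality (2) gives $C^2\le2.56\,V$. Hence
$$\mathrm{vol}(N)\ge\Bigl(1-\frac{4\pi^2}Z\Bigr)^{3/2}\frac{C^2}{2.56}\ge\frac{(Z-4\pi^2)^2}{2.56}.$$
Therefore $e^{\ell/2}<C<Z+0.1<40+1.6\sqrt{\mathrm{vol}(N)}$. $\square$
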